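\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\hn}{\hat\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
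\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp asymptotics of inverse curvature flows]{Sharp asymptotics of inverse curvature flows in warped products with arbitrary fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 53C21, 53E10, 58J35}
\keywords{Inverse curvature flows, Warped products, Sharp decay rates}

\begin{abstract}
We study closed graphs expanding with speed $F^{-p}$, $0<p\le 1$, in warped products $dr^2+\vt^2(r)\s$ with increasing and convex $\vt$. The flow is shown to be immortal for every closed fibre and every concave curvature function $F$ of the usual class. If $\vt''\vt/\vt'^2$ is bounded at infinity, we determine the exact rate at which the hypersurfaces become umbilical. The metric of the fibre enters this rate only through its first eigenvalue. The rate is attained in each of these spaces, and the boundedness assumption cannot be relaxed to any growth condition.
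\end{abstract}
\maketitle

\section{Introduction}

Let $(\cS_0,\s)$ be a closed connected Riemannian manifold of dimension $n\ge2$ and let
\begin{equation}\label{N}
N=(R_0,\infty)\times\cS_0,\qquad \bar g=dr^2+\vt^2(r)\s,\qquad \vt>0,\quad\vt'>0,\quad\vt''\ge0,
\end{equation}
with $\vt$ smooth. We consider closed hypersurfaces $M_t=x(t,M)\subset N$ moving by
\begin{equation}\label{ICF}
\dot x=\frac1{F^p}\,\nu,\qquad 0<p\le1.
\end{equation}
They are graphs of functions $u(t,\cdot)$ on $\cS_0$, the unit normal $\nu$ points towards increasing $r$, and $F$ is a function of the Weingarten operator $\cW$ of the following kind.

\begin{assum}\label{AssF}
$F(\cW)=f(\ka_1,\dots,\ka_n)$, where $f$ is defined on an open, convex, symmetric cone $\Gamma\subset\R^n$ which contains the positive cone. The function $f$ is smooth, symmetric, positive, concave and $1$-homogeneous, $f_i=\del f/\del\ka_i>0$, $f(1,\dots,1)=n$, and $f$ extends continuously by zero to $\del\Gamma$.
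\end{assum}

A smooth graph over $\cS_0$ is called \emph{admissible} if its principal curvatures lie in $\Gamma$. For the curvature decay we use a single condition on $N$. It compares the radial sectional curvature with the principal curvature of the slices.

\begin{assum}\label{AssN}
The function $q=\vt''\vt/\vt'^2$ satisfies $\limsup_{r\to\infty}q(r)<\infty$.
\end{assum}

Let $\la_1$ be the first positive eigenvalue of $-\Delta$ on $(\cS_0,\s)$. Fix $r_0>R_0$ and put
\begin{equation}\label{delta}
\tau(r)=\frac pn\int_{r_0}^r\frac{1}{\vt\vt'},\qquad \delta(r)=\frac{e^{-\la_1\tau(r)}}{\vt(r)^{1-p}\,\vt'(r)^p}.
\end{equation}
Note that $\delta(r)\to0$ as $r\to\infty$ in all cases. Our main result is the following.

\begin{thm}\label{Main}
Let $N$ be as in \eqref{N}, let $0<p\le1$, let $F$ satisfy Assumption~\ref{AssF} and let $M_0$ be an admissible graph.
\begin{enumerate}[(i)]
\item The flow \eqref{ICF} starting from $M_0$ has a unique smooth solution for all $t\ge0$. All $M_t$ are admissible graphs, and $\bar g(\nu,\del_r)\to1$ uniformly as $t\to\infty$.
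\item If Assumption~\ref{AssN} holds, then
\begin{equation}\label{Rate}
\|\nabla u\|\le c\,\delta,\qquad \Big\|\cW-\frac{\vt'}{\vt}\id\Big\|\le c\,\frac{\delta+\vt'\delta^2}{\vt}
\end{equation}
along the flow, where $\vt,\vt',\delta$ are evaluated at $u$ and $c=c(N,F,p,M_0)$.
\item Both rates are sharp for every $N$ satisfying Assumption~\ref{AssN}, every $F$ and every $p$. Namely, arbitrarily $C^\infty$-close to any slice there is an admissible $M_0$ whose flow satisfies, for some $c>0$ and all large $r$,
\[
\max_{\{u=r\}}\|\nabla u\|\ge\frac{\delta(r)}c,\qquad \max_{\{u=r\}}\Big\|\cW-\frac{\vt'}{\vt}\id\Big\|\ge\frac1c\,\frac{\delta+\vt'\delta^2}{\vt}(r).
\]
Here $\{u=r\}$ is a subset of $[0,\infty)\times\cS_0$.
\end{enumerate}
\end{thm}

The remaining hypothesis cannot be removed.

\begin{thm}\label{Counter}
Let $(\cS_0,\s)$, $F$ and $p$ be as above.
\begin{enumerate}[(i)]
\item For every function $\La(r)\to\infty$ there is a warping function as in \eqref{N}, with $q\le\La$ for large $r$, and an admissible $M_0$ for which the second estimate in \eqref{Rate} fails.
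\item There is a warping function as in \eqref{N} and an admissible $M_0$ for which $\max_{M_t}\|\cW-\frac{\vt'}\vt\id\|$ does not tend to zero.
\end{enumerate}
In both cases one can arrange $e^{-2}\le\vt'/\vt\le1$.
\end{thm}

We compare these statements with the closest earlier result, which is due to Scheuer \cite[Thm.~1.3]{S19}.

\begin{rem}
\begin{enumerate}[(i)]
\item In \cite{S19} long-time existence is proved if $\s$ has non-negative sectional curvature or if $F=nH_{k+1}/H_k$ is a quotient of normalised elementary symmetric polynomials. Theorem~\ref{Main}~(i) needs neither.
\item The umbilicity estimate in \cite{S19} requires, besides Assumption~\ref{AssN}, non-negative sectional curvature of $\s$ and a bound on $\vt'''\vt/(\vt'\vt'')$. For $p=1$ it also requires $\liminf q>0$ if $\vt'$ is unbounded, and positive Ricci curvature together with $F=nH_{k+1}/H_k$ if $\vt'$ is bounded. All these conditions are removed here.
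\item The bound obtained in \cite{S19} is $ct\,\vt'^{1-p(p+1)}/\vt$. The factor $t$ is absent if $p<1$, and is replaced by $e^{-\alpha t}$ with some $\alpha>0$ if $p=1$ and $\vt'$ is bounded. Since
\[
\frac{\delta+\vt'\delta^2}{\vt}\le c\,\vt^{p-1}e^{-\la_1\tau}\,\frac{\vt'^{1-p(p+1)}}{\vt},
\]
\eqref{Rate} removes the factor $t$, gains at least $\vt^{p-1}$ for $p<1$, and identifies the optimal exponential factor when $p=1$ and $\vt'$ is bounded.
\item For some model warping functions, and any fibre, the sharp curvature rate is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
$\vt$ & $br$ & $r^m$, $m>1$ & $\sinh r,\ e^r,\ \cosh r$ & $e^{r^2}$\\ \hline
rate & $r^{p-2-p\la_1/(nb^2)}$ & $r^{p-2m}$ & $e^{-2r}$ & $r^{1-2p}e^{-2r^2}$\\ \hline
\end{tabular}
\end{center}
\end{enumerate}
\end{rem}

Precise asymptotics matter because expanding flows are used to prove geometric inequalities, where a monotone quantity has to be evaluated at infinity; see for instance \cite{BHW,GL,HI}. For starshaped hypersurfaces of $\R^{n+1}$ the theory goes back to Gerhardt \cite{G90} and Urbas \cite{U90}, and to \cite{G14} for $p\neq1$. Hyperbolic space is treated in \cite{G11,S15}, where \cite{S15} contains the optimal rate. The anti-de Sitter--Schwarzschild manifold is treated in \cite{BHW,CM,Lu}.

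In more general warped products most results concern $F=H$ and $p=1$. For this flow, long-time existence over arbitrary fibres is due to Zhou \cite{Z}, see also Li and Wei \cite{LW}. Convergence results for bounded $\vt'$ and positive Ricci curvature are in \cite{Mu,Z}. For round fibres, Scheuer \cite{S17} removed the factor $t$ when $N$ has asymptotically constant curvature, and he observed that the gradient decay improves when $\tau$ is unbounded.

The usual maximum principle for $\cW$ involves $\vt'''$, so we use it only on finite time intervals. For large times we first show that the gradient tends to zero. The flow is then close to a moving slice at the scale of its radius of curvature, and Y.~Wang's parabolic version \cite{W} of Savin's small perturbation theorem \cite{Sa} applies. We then pass to the arrival time $T$ of the flow, which is the unknown in the level set approach of \cite{HI}. Its differential along the slices satisfies an equation in which $\vt''$ does not occur. With $\tau$ as time variable this is a perturbed heat equation on $(\cS_0,\s)$, which explains \eqref{delta}.

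Section~\ref{Prelim} contains notation, evolution equations and analytic tools. Long-time existence is proved in Section~\ref{LTE}. Section~\ref{Asym} treats the asymptotics and their optimality.

\section{Preliminaries}\label{Prelim}

\subsection{Notation and conventions}
The symbols $\nabla$, $\|\cdot\|$ and semicolons refer to the induced metric $g$ of $M_t$, whose second fundamental form is $h$. The symbols $D$, $\Delta$, $\dv$, $|\cdot|$, indices on functions and integrals over $\cS_0$ refer to $\s$. A prime on $\vt$ always means $d/dr$.

Besides $r$ and $\tau$ we use the radial coordinates
\[
z=\int_{r_0}^r\frac1\vt,\qquad \rho=\log\vt,\qquad \Psi=\int_{r_0}^r\Big(\frac{n\vt'}\vt\Big)^p,
\]
and we regard a radial function as a function of any of them. With $a=\vt^{p-1}(n\vt')^{-p}$ we have
\begin{equation}\label{radial}
\rho_z=\vt',\quad \tau_z=\frac p{n\vt'},\quad \Psi_z=\frac1a,\quad \Big(\frac1{\vt'}\Big)_z=-q,\quad (\log a)_\rho=-(1-p+pq).
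\end{equation}
In particular $a$ is non-increasing. Both $\rho$ and $\Psi$ tend to infinity with $r$, the latter because $(\vt/\vt')'\le1$. The limit $\tau_\infty$ of $\tau$ may be finite or infinite.

As in \cite{G90,G11,U90}, we describe a graph by $\p=z(u)$. Put $v^2=1+|D\p|^2$ and $\tilde g=\s+D\p\otimes D\p$. Then $g=\vt^2\tilde g$, $\bar g(\nu,\del_r)=1/v$, $\|\nabla u\|=|D\p|/v$ and
\begin{equation}\label{W}
\cW=\frac{\vt'}{\vt v}B,\qquad B=\id-\frac1{\vt'}\tilde g^{-1}D^2\p,
\end{equation}
see \cite[Sec.~2.1]{S19}. Equivalently,
\begin{equation}\label{Y}
\cW-\frac{\vt'}\vt\id=-\frac{\vt'}{\vt v}\,\tilde g^{-1}Y,\qquad Y=(v-1)\tilde g+\frac{D^2\p}{\vt'}.
\end{equation}

Slices move by $\dot z=a(z)$. We fix two such solutions $z_\pm(t)$ with $z_-(0)\le\p(0,\cdot)\le z_+(0)$. The letter $c$ denotes positive constants which may change from line to line.

\begin{rem}\label{Uniform}
Up to and including Proposition~\ref{Key}, and with the exception of Section~\ref{Curv}, all constants, all thresholds for large times and radii, and the speed of all limits depend on $M_0$ only through $z_\pm(0)$ and through upper bounds for $|D\p|$ and $\dot\p$ at $t=0$. This is used in the proof of Theorem~\ref{Main}~(iii).
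\end{rem}

\subsection{Curvature functions}
We use the following standard consequences of Assumption~\ref{AssF}, see \cite{A} and \cite[Ch.~2]{G06}:
\begin{equation}\label{Fbasic}
\sum_if_i\ka_i=F\le H=\sum_i\ka_i,\qquad \sum_if_i\ge n.
\end{equation}
If $\ka_1\le\dots\le\ka_n$, then $f_1\ge\dots\ge f_n$, and for symmetric $(\eta_{ij})$
\begin{equation}\label{Fconc}
F^{kl,rs}\eta_{kl}\eta_{rs}\le-2\sum_{\ka_i<\ka_n}\frac{f_i-f_n}{\ka_n-\ka_i}\,\eta_{ni}^2 .
\end{equation}

\subsection{Evolution equations}
For admissible graphs, \eqref{ICF} is equivalent to the scalar equation
\begin{equation}\label{Scalar}
\dot\p=G(\p,D\p,D^2\p)=a\,v^{1+p}X^p,\qquad X=\frac n{F(B)},
\end{equation}
on $\cS_0$. It has a unique admissible solution on a maximal interval $[0,T^*)$, cf.\ \cite[Sec.~2.5, 2.6]{G06}. Put
\[
A^{ij}=\frac{\del G}{\del\p_{ij}}=\frac{pG}{\vt'F(B)}F^i_k(B)\,\tilde g^{kj},\qquad \cA=A^{ij}\tilde g_{ij},\qquad G^k=\frac{\del G}{\del\p_k},\qquad G_z=\frac{\del G}{\del\p},
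\]
and define the operators
\[
L=\del_t-A^{ij}D_iD_j-G^kD_k,\qquad \cL=L-2A^{ij}(\log\dot\p)_iD_j.
\]
For a one-form $\xi$ let $\cR(\xi)=A^{ij}\,\widehat{\mathrm{Rm}}(\cdot,\del_i,\del_j,\xi)$. Here $\widehat{\mathrm{Rm}}$ is the curvature tensor of $\s$, with the sign for which $\s^{ij}$ in place of $A^{ij}$ gives the Ricci tensor $\widehat{\mathrm{Rc}}(\xi)$. There is $K=K(\s)>0$ with $|\cR(\xi)|\le K\cA|\xi|$. The central object of this paper is the one-form
\[
\om=\frac{D\p}{\dot\p}.
\]

\begin{lemma}\label{Ev}
Along \eqref{Scalar} we have
\begin{gather}
G_z=-(1-p)\vt'G-q\vt'^2\cA,\qquad G^k=v^{-2}\big((1+p)G\p^k-2A^{ki}\p_{ij}\p^j\big),\label{Gz}\\
L\dot\p=G_z\dot\p,\qquad LD\p=G_zD\p-\cR(D\p),\qquad \cL\om=-\cR(\om),\label{Lom}\\
L\p=\frac{(1+p)G}{v^2}-\vt'\cA+\frac1{v^2}A(D\p,D|D\p|^2).\label{Lphi}
\end{gather}
Moreover, for $0\le\vs<1$,
\begin{equation}\label{Young}
\frac1a\Big(\frac{(1+p)G}{v^2}-(1-\vs)\vt'\cA\Big)\le(1-\vs)^{-p}v^{-1-p}.
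\end{equation}
\end{lemma}

\begin{proof}
Write $G=\vt^{p-1}v^{1+p}F(\vt'\id-\tilde g^{-1}D^2\p)^{-p}$. The formula for $G_z$ follows from $\vt_z=\vt\vt'$ and $(\vt')_z=q\vt'^2$. For $G^k$ use that $A$ and $D^2\p$ are simultaneously diagonal in a $\tilde g$-orthonormal frame and that $\tilde g^{ij}\p_j=\p^i/v^2$.

Differentiating \eqref{Scalar} and applying the Ricci identity gives the first two equations in \eqref{Lom}. The third follows by inserting $D\p=\dot\p\,\om$ into the second. Homogeneity gives $A^{ij}\p_{ij}=\vt'\cA-pG$, and \eqref{Lphi} follows.

Finally, $\vt'\cA\ge pGX$ by \eqref{Fbasic}. Thus the left side of \eqref{Young} is at most
\[
(1+p)v^{p-1}X^p-(1-\vs)p\,v^{1+p}X^{1+p},
\]
which is maximal for $X=(1-\vs)^{-1}v^{-2}$.
\end{proof}

\subsection{Parabolic estimates}
Let $Q_R=(-R^2,0]\times B_R\subset\R\times\R^n$, with coordinates $(s,\xi)$, and let $\del$ denote derivatives in $\xi$. H\"older norms on $Q_R$ are parabolic. We use the interior $W^{2,1}_m$ and Schauder estimates for linear equations \cite{Li}. By interpolation the latter also hold for systems coupled only in lower order terms. The next statement is a special case of \cite[Thm.~1.1]{W}.

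\begin{thm}[Y.~Wang]\label{Wang}
Let $\cH(P,\eta,w,s,\xi)$ be continuous and non-decreasing in the symmetric matrix $P$, with $\cH(0,0,0,\cdot,\cdot)=0$. Suppose that on $\{|P|,|\eta|,|w|<2d\}\times Q_1$ the function $\cH$ is $C^1$ with gradient bounded by $C$, that $\del_P\cH\ge C^{-1}\id$, and that $\del_P\cH$ is $C$-Lipschitz. Then there are $\mu_0,C_0>0$, depending only on $n,d,C$, such that every solution of $\del_sw=\cH(\del^2w,\del w,w,s,\xi)$ with $|w|\le\mu_0$ in $Q_1$ satisfies
\[
\|w\|_{C^2(Q_{1/2})}\le d,\qquad \|w\|_{C^{2,1/2}(Q_{1/2})}\le C_0.
\]
\end{thm}

We also need the following form of the familiar fact that a spatial gradient bound controls the oscillation in time.

\begin{lemma}\label{Osc}
Let $w$ be smooth on $[s_1,s_2]\times\bar B_R$ with $|\del w|\le S$, and let $k=k(s)$ be continuous. Suppose that $\del_sw\le k+C$ wherever $\del^2w\le 4SR^{-1}\id$, and that $\del_sw\ge k-C$ wherever $\del^2w\ge-4SR^{-1}\id$. Then
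\[
\Big|w(s,\xi)-w(s',\xi')-\int_{s'}^sk\Big|\le3RS+C|s-s'|.
\]
\end{lemma}

\begin{proof}
The maximum $m(s)$ of $w(s,\xi)-2S|\xi|^2/R$ is attained at an interior point, so $m'\le k+C$ almost everywhere. Also $0\le m(s)-w(s,0)\le RS$. For $s>s'$ this gives the upper bound. For the lower bound consider $-w$.
\end{proof}

Finally we record estimates for the heat semigroup of $\cS_0$. For tensors $E$ of rank $k\in\{1,2\}$ and functions $w$,
\begin{gather*}
|D^2e^{s\Delta}\dv^kE|_\infty\le c(1+s^{-1-k/2})e^{-\la_1s}|E|_\infty,\\
|D^2e^{s\Delta}w|_\infty\le cs^{-7/8}\|w\|_{C^{1/4}}.
\end{gather*}
These standard bounds follow from the heat kernel parametrix \cite[Ch.~2]{BGV} for $s\le1$ and from the eigenfunction expansion for $s\ge1$. For one-forms $E$ define
\[
U_sE=-\int_s^\infty D^2e^{s'\Delta}\dv E\,ds'.
\]
Then $U_sDw=D^2e^{s\Delta}w$ and $\del_sU_sE=U_sD\dv E$. The operator norms with respect to $|\cdot|_\infty$ satisfy
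\begin{equation}\label{U}
\frac{|U_s|}{1+s^{-1/2}}+\frac{|U_s\dv|}{1+s^{-1}}+\frac{|\del_sU_s|}{1+s^{-3/2}}\le ce^{-\la_1s},
\end{equation}
and for exact $E$ we have
\begin{equation}\label{Uapprox}
|U_sE-DE|_\infty\le\int_0^s|D^2e^{s'\Delta}\dv E|_\infty\,ds'\le cs^{1/8}\|E\|_{C^{1,1/4}}.
\end{equation}

\section{Long-time existence}\label{LTE}

\subsection{Barriers}
Put $\psi=\Psi(\p)-t$. The following facts are known, cf.\ \cite{BHW,S19}.

\begin{lemma}\label{Barrier}
The functions $\max\psi(t,\cdot)$, $-\min\psi(t,\cdot)$ and $\max\dot\p(t,\cdot)$ are non-increasing. Moreover $z_-\le\p\le z_+$, and $z_+-z_-$ is bounded.
\end{lemma}

\begin{proof}
We have $\dot\psi=v^{1+p}X^p-1$. At a spatial maximum of $\psi$ we have $v=1$ and $B\ge\id$, so $\dot\psi\le0$. Minima are treated likewise. Since $\Psi(z_\pm)-t$ is constant, $z_-\le\p\le z_+$ follows. The difference $z_+-z_-$ is non-increasing because $a$ is. The claim about $\dot\p$ follows from \eqref{Lom} and $G_z\le0$.
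\end{proof}

Thus the flow stays in a compact set for bounded times, and along the flow large times correspond to large radii.

\subsection{Gradient estimates}
We compare $|D\p|$ with functions of time and height.

\begin{lemma}\label{Contact}
Let $\beta=\beta(t,z)$ be smooth, with $\beta(t,\p)>0$ for $t\ge t_1$ and $|D\p|<\beta(t,\p)$ at $t=t_1$. At a first point where $|D\p|=\beta(t,\p)$, called a contact point, we have
\begin{equation}\label{contact}
\beta_t\le(G_z+K\cA)\beta-\beta_z\Big(\frac{(1+p)G}{v^2}-\vt'\cA\Big)+\Big(\beta_{zz}-\frac{2\beta\beta_z^2}{v^2}\Big)A(D\p,D\p).
\end{equation}
\end{lemma}

\begin{proof}
At such a point $D|D\p|=\beta_zD\p$, and by \eqref{Lom} and Kato's inequality
\[
\beta_t+\beta_zL\p-\beta_{zz}A(D\p,D\p)=L\big(\beta(t,\p)\big)\le L|D\p|\le(G_z+K\cA)\beta.
\]
Now insert \eqref{Lphi}.
\end{proof}

The curvature of the fibre enters only through $K\cA$. Although $\cA$ is not known to be bounded, this term can be absorbed by $\beta_z\vt'\cA$. Exponential weights like the one below are common for prescribed curvature equations, see e.g.\ \cite{ABL}.

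\begin{lemma}\label{Grad}
We have $|D\p|^2\le c/a(z_+(t))$ on $[0,T^*)$.
\end{lemma}

\begin{proof}
Let $\beta=\mu e^{\La(z_+(t)-z)}$, where $\La=K/\vt'(z_-(0))$ and $\mu>\max(1,|D\p(0,\cdot)|_\infty)$. Along the flow $\mu\le\beta\le c\mu$. At a contact point $v^2=1+\beta^2\le2\beta^2$, so the last term in \eqref{contact} is non-positive. Since $K\le\La\vt'$, we obtain
\[
a(z_+(t))\le\frac{2G}{v^2}<\frac{2\max\dot\p(0,\cdot)}{\mu^2}.
\]
Hence there is no contact on $[0,t_2]$ if $\mu^2\ge2\max\dot\p(0,\cdot)/a(z_+(t_2))$.
\end{proof}

\subsection{Curvature estimates}\label{Curv}
Once the gradient is bounded, the curvature estimate \cite[Prop.~3.4]{S19}, which builds on \cite{E,G11}, goes through for every fibre. We include a proof, since the statement in \cite{S19} carries additional hypotheses. The splitting of the indices is in the spirit of \cite{SUW}.

\begin{prop}\label{C2}
If $T^*<\infty$, then the principal curvatures remain in a compact subset of $\Gamma$.
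\end{prop}

\begin{proof}
Constants may depend on $T^*$ here. By Lemmas~\ref{Barrier} and~\ref{Grad}, $F\ge1/c$, and the support function $s=\vt/v$ satisfies $2\beta\le s\le c$ for some $\beta>0$. We work in the parametrisation \eqref{ICF} and put $\cP=p^{-1}F^{p+1}\del_t-F^{ij}\nabla_i\nabla_j$. Consider a maximum of
\[
w=\log\ka_n-\log(s-\beta)+\alpha u
\]
over $[0,t_1]\times M$, $t_1<T^*$, which is attained at a positive time and at which $\ka_n\ge1$. Choose normal coordinates diagonalising $h$. As usual we may differentiate $h^n_n$ in place of $\ka_n$, cf.\ \cite[Lemma~4.4]{G11}. Since $H>0$, we have $|\ka_i|\le n\ka_n$. The evolution equations in \cite[Sec.~2.3]{S19} hold for any $\s$ and give
\begin{gather*}
\cP h^n_n\le F^{kl,rs}h_{kl;n}h_{rs;n}+\ka_n\sum f_i\ka_i^2-F\ka_n^2+c\ka_n\sum f_i,\\
\cP s\ge s\sum f_i\ka_i^2-c\sum f_i,\qquad \cP u\le cF-c^{-1}\sum f_i.
\end{gather*}
With $\xi=\nabla\log h^n_n$ and $\eta=\nabla\log(s-\beta)$ we obtain
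\begin{equation}\label{C2a}
0\le\cP w\le-\frac\beta{s-\beta}\sum f_i\ka_i^2+(c\alpha-\ka_n)F+\Big(c-\frac\alpha c\Big)\sum f_i+\Xi,
\end{equation}
where $\Xi=\ka_n^{-1}F^{kl,rs}h_{kl;n}h_{rs;n}+\sum f_i(\xi_i^2-\eta_i^2)$. From $\xi=\eta-\alpha\nabla u$ and $s_{;i}=\vt\ka_iu_{;i}$ we get $\xi_i^2-\eta_i^2\le c\alpha\ka_n+\alpha^2$.

If $|\ka_i|\ge\ka_n/2$, in particular if $i=n$, then $f_i\le4\ka_n^{-2}\sum f_j\ka_j^2$. If $|\ka_i|<\ka_n/2$, we use the $i$-th term of \eqref{Fconc}. By the Codazzi equation $|h_{ni;n}-h_{nn;i}|\le c$, so this term contributes to $\Xi$ at most
\[
-\tfrac43(f_i-f_n)\ka_n^{-2}h_{ni;n}^2\le-(f_i-f_n)\xi_i^2+cf_i.
\]
Together with $f_i(\xi_i^2-\eta_i^2)$ this is at most $f_n(\xi_i^2-\eta_i^2)+cf_i$. Therefore
\[
\Xi\le c\big(\alpha\ka_n^{-1}+\alpha^2\ka_n^{-2}\big)\sum f_i\ka_i^2+c\sum f_i .
\]
For a large fixed $\alpha$, \eqref{C2a} now bounds $\ka_n$. The claim follows from $F\ge1/c$ and $f|_{\del\Gamma}=0$.
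\end{proof}

If $T^*$ were finite, \eqref{Scalar} would be uniformly parabolic with uniform $C^2$ bounds. As $G$ is convex in $D^2\p$, the estimates of Krylov \cite[Sec.~5.5]{K} and Schauder would bound all derivatives, and the solution could be continued. Hence $T^*=\infty$.

\section{Asymptotics}\label{Asym}

\subsection{Global bounds}
Assumption~\ref{AssN} is not used in this subsection.

\begin{lemma}\label{Integral}
The mean value of $\psi$ is non-decreasing. If $p=1$, $\tau_\infty=\infty$ and $|D\psi|\le c$, then $\osc\psi(t,\cdot)\to0$.
\end{lemma}

\begin{proof}
By \eqref{W},
\[
\tilde H:=\frac{\vt H}{n\vt'}=\frac1v-\frac1{n\vt'}\dv\frac{D\p}v .
\]
Since $F\le H$ and $v\ge1$, it follows that
\[
\dot\psi\ge\tilde H^{-p}-1\ge p(1-\tilde H)\ge\frac p{n\vt'}\dv\frac{D\p}v .
\]
For $j\in\{0,1\}$, integration by parts and \eqref{radial} give
\[
\int_{\cS_0}e^{-j\psi}\dot\psi\ge\frac pn\int_{\cS_0}e^{-j\psi}\Big(q+\frac j{a\vt'}\Big)\frac{|D\p|^2}v .
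\]
The case $j=0$ is the first claim. In the situation of the second claim, $\psi$ and $v$ are bounded and $a\vt'=1/n$, so $j=1$ yields $\int_0^\infty\int_{\cS_0}|D\p|^2\le c$. We have $|D\p|\ge a(z_+)|D\psi|$ and $a(z_+)^2=\frac d{dt}\tau(z_+)$. Morrey's inequality and $|D\psi|\le c$ give $(\osc\psi)^{n+1}\le c\int|D\psi|^2$. As $\osc\psi$ is non-increasing,
\[
\big(\osc\psi(t,\cdot)\big)^{n+1}\big(\tau(z_+(t))-\tau(z_+(0))\big)\le c.\qedhere
\]
\end{proof}

The next lemma completes the proof of Theorem~\ref{Main}~(i).

\begin{lemma}\label{GradDecay}
We have $|D\p|\to0$ uniformly as $t\to\infty$. If $p<1$, then $|D\p|\le c\vt^{-\gamma}$ with $\gamma=(1-p)/2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Contact} from a time $t_1$ on. In each case the constant $\mu_1$ is chosen last, and so large that $|D\p|<\beta$ at $t_1$.

First let $p<1$ and let $\vt'$ be unbounded. Take $\beta=\mu_1\vt^{-\gamma}$. Then $\beta_z=-\gamma\vt'\beta$ and $\beta_{zz}\le\gamma^2\vt'^2\beta$. Since $A(D\p,D\p)\le\cA$, \eqref{contact} implies
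\[
0\le-\big(1-p-\gamma(1+p)\big)\vt'G+\big(K-\gamma(1-\gamma)\vt'^2\big)\cA .
\]
This is false if $t_1$ is large.

For the other cases let $m>0$ satisfy $m\ge\osc\psi(t_1,\cdot)$, and put
\[
\beta=\mu(t)\zeta/m,\qquad \zeta=m+\max\psi(t_1,\cdot)+t-\Psi(z).
\]
Along the flow $m\le\zeta\le2m$ for $t\ge t_1$, and $\beta_{zz}\le0$. Put $\vs=K\zeta a/\vt'$. If $\vs\le1/2$ at a contact point, \eqref{contact} and \eqref{Young} give $1+\zeta\dot\mu/\mu\le v^{-1}+2\vs$. Hence
\begin{equation}\label{contact2}
\tfrac14\min(1,\mu^2)\le1-\frac1v\le2m\Big(\frac{|\dot\mu|}\mu+\frac{2Ka}{\vt'}\Big).
\end{equation}
If $\vs>1/2$, then \eqref{contact2} holds trivially.

If $p<1$ and $\vt'$ is bounded, then $t$, $\vt^{1-p}$ and $1/a$ are comparable along the flow for $t\ge1$. Fix $m$ and take $\mu=\mu_1t^{-1/2}$. Then \eqref{contact2} reads $\min(t,\mu_1^2)\le c$, which is false for large $t_1$ and $\mu_1$.

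If $p=1$, let $0<\theta<1$ and take $\mu=\theta+\mu_1e^{-\alpha t}$. For unbounded $\vt'$ we have $a/\vt'\to0$, so \eqref{contact2} fails if $m$ is fixed, $\alpha>0$ is small and $t_1$ is large. For bounded $\vt'$, Lemmas~\ref{Grad} and~\ref{Integral} give $\osc\psi\to0$. So $m$ may be taken arbitrarily small when $t_1$ is large, and \eqref{contact2} fails again. Thus $\limsup|D\p|\le2\theta$.
\end{proof}

\subsection{Local estimates}
From now on Assumption~\ref{AssN} is in force, except in the proof of Theorem~\ref{Counter}. Put
\[
\ell=\iota/\vt'
\]
with a small constant $\iota>0$. By \eqref{radial}, $\log a$ and $\log\ell$ are Lipschitz functions of $\rho$ for $z\ge z_-(0)$, and
\begin{equation}\label{ell}
\frac{d\tau}{d\rho}=\frac p{n\iota^2}\,\ell^2\le c,\qquad \Big|\frac{d\ell^2}{d\tau}\Big|\le c .
\end{equation}
For $P=(t_0,y_0)$ with $t_0$ large, let $z_0=\p(P)$, $\ell_0=\ell(z_0)$ and $a_0=a(z_0)$. We fix $\iota$ so small that $2\ell$ is less than the injectivity radius of $\s$, that the interval $|z-z_0|\le4\ell_0$ lies in the range of $z$, and that on this interval
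\begin{equation}\label{window}
|\rho-\rho(z_0)|\le1,\qquad \tfrac12\le a/a_0\le2,\qquad \tfrac12\le\ell/\ell_0\le2 .
\end{equation}
Define
\[
Q(P)=(t_0-\ell_0/a_0,t_0]\times B_{\ell_0}(y_0),\qquad \e(P)=\sup_{Q(P)}|D\p| .
\]
By \eqref{window}, $t_0-\ell_0/a_0\ge\Psi(z_0-2\ell_0)-c$, which tends to infinity with $t_0$. Hence $\e(P)\to0$ by Lemma~\ref{GradDecay}. We identify $Q(P)$ with $Q_1$ through
\[
t=t_0+\ell_0s/a_0,\qquad y=\exp_{y_0}(\ell_0\xi).
\]
Tensors are represented by their components in the unscaled normal coordinates $\ell_0\xi$, and these components are viewed as functions of $(s,\xi)$.

\begin{prop}\label{Local}
There is $t_*$ such that the following holds if $t_0\ge t_*$, where $\e=\e(P)$. The inequalities \eqref{window} are valid along the flow on $Q(P)$. At $P$ we have
\begin{equation}\label{Loc1}
|D^2\p|+|D\log\dot\p|\le c\,\e/\ell,
\end{equation}
\begin{equation}\label{Loc2}
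\dot\p=a(1+O(\e)),\qquad A^{ij}=\frac{p\dot\p}{n\vt'}\big(\s^{ij}+O(\e)\big),\qquad |G^k|\le ca\e .
\end{equation}
Furthermore
\begin{equation}\label{Loc3}
\|a_0\om\|_{C^{2,1/2}(Q_{1/4})}\le c\e,\qquad \|\om-\om(P)\|_{C^{2,1/2}(Q_{1/4})}\le c\ell_0\sup_{Q(P)}(|\om|+|D\om|).
\end{equation}
\end{prop}

\begin{proof}
We may assume $\e>0$. The function $\phi=(\p-z_0)/\ell_0$ satisfies $|\del\phi|\le c\e$ and
\begin{equation}\label{Rescaled}
\del_s\phi=\hat a(\phi)\,v^{1+p}\Big(\tfrac1nF\big(\id-\hat b(\phi)\,\tilde g^{ik}(\del_{kj}\phi-\ell_0\Gamma^l_{kj}\del_l\phi)\big)\Big)^{-p}.
\end{equation}
Here $\hat a=a/a_0$, $\hat b=1/(\ell_0\vt')$, and $\Gamma_{kj}^l$ are the Christoffel symbols of $\s$. On $[-4,4]$ the functions $\hat a$ and $\hat b$ are uniformly positive and uniformly bounded in $C^1$. Let $\bar\phi(s)$ solve $\bar\phi'=\hat a(\bar\phi)$ with $\bar\phi(0)=0$. Then $-2\le\bar\phi\le0$ on $[-1,0]$.

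\emph{Step 1: Flatness.} Let $s_1\in[-1,0)$ be minimal with $\phi(s_1,0)\ge-3$. Since $\phi$ increases in $s$, we have $|\phi|\le4$ for $s\ge s_1$. By the monotonicity of $F$, Lemma~\ref{Osc} applies on $[s_1,0]\times\bar B_1$ with $k(s)=\hat a(\phi(s,0))$ and $C=c\e$. Gronwall's inequality then gives $|\phi-\bar\phi|\le c\e$ there. For small $\e$ this forces $s_1=-1$. In particular \eqref{window} holds on $Q(P)$.

\emph{Step 2: Regularity.} We apply Theorem~\ref{Wang} to $\phi-\bar\phi$. To obtain a globally defined operator, extend $\hat a,\hat b$ by constants outside $[-4,4]$, give the right side of \eqref{Rescaled} the value $+\infty$ outside $\Gamma$, and truncate it at a level so high that neither our solution nor a neighbourhood of $\bar\phi$ is affected. The resulting operator is continuous and monotone. The constants $d,C$ do not depend on the truncation and involve only the $C^1$ bounds of $\hat a,\hat b$ and their positive lower bounds.

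Taking $d$ small, we find that on $Q_{1/2}$ the operator $B$ is close to $\id$, that $w=\del_s\phi$ lies in $[\frac14,4]$, and that $\phi$ is bounded in $C^{2,1/2}$. Hence the rescaled operator $L$ is uniformly parabolic with coefficients bounded in $C^{1/2}$. Denote its principal coefficients by $\hat A^{ij}$. By \eqref{Gz}, the rescaled coefficient $\ell_0G_z/a_0$ is bounded. The $W^{2,1}_m$ estimate for $L\dot\p=G_z\dot\p$, with $m=2n+4$, and the Sobolev embedding give
\begin{equation}\label{w}
\|\del w\|_{C^{1/2}(Q_{3/8})}\le c,\qquad |\del_sw-\hat A^{ij}\del_{ij}w|\le c\quad\text{on }Q_{3/8}.
\end{equation}

\emph{Step 3: Estimates for $\om$.} On $Q_{3/8}$ the equation $\cL\om=-\cR(\om)$ takes the form
\[
\del_s\om_k=\hat A^{ij}\del_{ij}\om_k+b^{jl}_k\del_j\om_l+\ell_0c^l_k\om_l ,
\]
and by Step~2 the coefficients $\hat A^{ij},b^{jl}_k,c^l_k$ are bounded in $C^{1/2}$. Since $a_0\om=\del\phi/w=O(\e)$, the Schauder estimates give the first part of \eqref{Loc3}.

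Let $S$ be the supremum in the second part. Then $|\del\om|\le c\ell_0S$, and Lemma~\ref{Osc}, applied to each component, gives $|\om-\om(P)|\le c\ell_0S$ on $Q_{3/8}$. The Schauder estimates for $\om-\om(P)$ complete the proof of \eqref{Loc3}.

Differentiating $\del\phi=wa_0\om$ in $\xi$ and in $s$, we obtain on $Q_{1/4}$
\begin{equation}\label{dw}
|\del^2\phi|\le c\e,\qquad |\del w|\le c\e\,(1+|\del_sw|).
\end{equation}
The first inequality gives the bound for $D^2\p$, and with it \eqref{Loc2}.

\emph{Step 4: The gradient of the speed.} We have no pointwise bound for $\del_sw$, so we use \eqref{dw} on average. Let $Q_{2R}(P')\subset Q_{1/4}$ be a translate of $Q_{2R}$, and let $S$ now be the supremum of $|\del w|$ over it. By \eqref{w} and Lemma~\ref{Osc}, the oscillation of $w$ on it is at most $c(RS+R^2)$. The scaled $W^{2,1}_m$ estimate yields
\[
\fint_{Q_R(P')}|\del_sw|\le c\Big(1+\frac SR\Big),\qquad R^{1/2}[\del w]_{1/2,Q_R(P')}\le c(S+R).
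\]
Averaging \eqref{dw} over $Q_{\theta R}(P')$, $0<\theta<1$, we find
\[
|\del w(P')|\le c\theta^{1/2}(S+R)+c\theta^{-n-2}\e\Big(1+\frac SR\Big).
\]
Fix $\theta$ small, and then $R=c_1\e$ with $c_1$ large. This gives $|\del w(P')|\le S/2+c\e$. Starting at the origin we can iterate this $j=\lfloor1/(8R)\rfloor$ times within $Q_{1/4}$. By \eqref{w} we obtain $|\del w(0)|\le c\e+c2^{-j}\le c\e$, which completes the proof of \eqref{Loc1}.
\end{proof}

For $p=1$ we need more than Lemma~\ref{GradDecay} provides. We apply Bernstein's method to $\om$.

\begin{lemma}\label{Bernstein}
Let $p=1$. Then $|\om|\le c$ for $t\ge t_*$. If $\tau_\infty=\infty$, then $|\om|\to0$ uniformly.
\end{lemma}

\begin{proof}
Here $\ell/a$ is constant. Moreover $a(z_-)\le ca(\p)$, because $\Psi-n\rho$ is constant. Let $t_1\ge t_*$, $\La\geq1$, and put
\[
\zeta=2-e^{\La(\psi-\max\psi(t_1,\cdot))},\qquad \mu(t)=\mu_0+\mu_1e^{-\tau(z_-(t))}.
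\]
For $t\ge t_1$ we have $1\le\zeta\le2$ and $|\dot\mu|\le ca^2\mu\le c\mu$. Choose $t_2$ such that $Q(P)\subset\{t\ge t_1\}$ whenever $t_0\ge t_2$. Then choose $\mu_1>0$ such that $|\om|<\mu$ on $[t_1,t_2]$.

Suppose that $|\om|=\mu\zeta$ for the first time at $P$. Then $|\om|\le c\mu(t_0)$ on $Q(P)$, so $\e(P)\le c|D\p(P)|$ with $c$ independent of $\La,\mu_0,\mu_1,t_1$. By $\Psi_{zz}\ge0$, \eqref{Lphi} and \eqref{Young} with $\vs=0$, and then by Proposition~\ref{Local}, we have at $P$
\[
\cL\psi\le\frac{A(D\p,D|D\p|^2)}{av^2}-2A(D\log\dot\p,D\psi)\le c|D\p|^2,\qquad A(D\psi,D\psi)\ge\frac{|D\p|^2}c .
\]
Let $m=\osc\psi(t_1,\cdot)$. For $\La$ larger than a fixed constant it follows that
\[
\cL\zeta\ge c^{-1}\La^2e^{-\La m}|D\p|^2\ge c^{-1}\La^2e^{-\La m}a^2\mu_0^2 .
\]
On the other hand $\cL(\mu\zeta)\le\cL|\om|\le K\cA\mu\zeta$ at $P$, so $\cL\zeta\le ca^2$. This is a contradiction if $\mu_0=c_1\La^{-1}e^{\La m/2}$ with a large constant $c_1$. Hence $|\om|\le2\mu$, which proves the first claim.

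In particular $|D\psi|\le c$. If $\tau_\infty=\infty$, Lemma~\ref{Integral} allows us to choose, for any large $\La$, a time $t_1$ with $m\le1/\La$. Then $\limsup|\om|\le c/\La$.
\end{proof}

\subsection{Decay}
We now use the radius as time variable. Since $\dot u>0$ and $u\to\infty$, for each large radius, with coordinate $\tau$, there is a unique time $T(\tau,y)$ at which $u(\cdot,y)$ reaches it. Through $t=T(\tau,y)$ we regard all tensors as functions of $(\tau,y)$. The covariant derivative of $\s$ at fixed $\tau$ is denoted by $\hn$, and from now on $\dv$ refers to $\hn$. We keep $D$ for the derivative at fixed $t$. The chain rule gives
\begin{equation}\label{chain}
\om=-\hn T,\qquad \del_t=\frac{p\dot\p}{n\vt'}\del_\tau,\qquad D_i=\hn_i+\om_i\del_t=\hn_i+\eta_i\del_\tau,\qquad \eta=\frac{p\,D\p}{n\vt'} .
\end{equation}
Put
\[
\Om(\tau)=\max_{\cS_0}\big(|\om|+|D\om|\big)(\tau,\cdot).
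\]
Let $\Om^*(\tau)$ and $\e^*(\tau)$ be the suprema of $\Om$ and of $|D\p|$, respectively, over all levels $\tau'$ with $|\rho(\tau')-\rho(\tau)|\le1$. These levels cover $Q(P)$ for every $P$ on the level $\tau$.

\begin{lemma}\label{Heat}
For large radii,
\begin{equation}\label{heat}
\del_\tau\om-\hn\dv\om=\del_\tau E_0+\dv E_1+E_2,\qquad |E_k|\le c\,\e^*\ell^{1-k}\Om^* ,
\end{equation}
and
\begin{equation}\label{slice}
\Om\le c|\hn\om|_\infty+c\e^*\Om^*,\qquad \|\om(\tau,\cdot)\|_{C^{1,1/4}(\cS_0)}\le c\,\ell^{-1/4}\Om^* .
\end{equation}
\end{lemma}

\begin{proof}
We have $\del_\tau\eta=D\log\dot\p-q\vt'D\p$. Hence Proposition~\ref{Local} gives
\begin{equation}\label{bounds}
|\eta|\le c\ell\e^*,\qquad |\del_\tau\eta|\le c\e^*/\ell,\qquad |D^2\om|+|\del_\tau\om|\le c\,\Om^*/\ell .
\end{equation}
By \eqref{Loc1} and \eqref{Loc2}, the equation $\cL\om=-\cR(\om)$ becomes
\[
\del_\tau\om=D^iD_i\om-\widehat{\mathrm{Rc}}(\om)+O(\e^*\Om^*/\ell).
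\]
Put $E_0=\eta^iD_i\om$ and $E_1=\eta\otimes\del_\tau\om=D\om-\hn\om$. By \eqref{chain},
\[
D^iD_i\om=\hn^i\hn_i\om+\dv E_1+\del_\tau E_0-(\del_\tau\eta^i)D_i\om .
\]
Since $\om(\tau,\cdot)$ is exact, $\hn^i\hn_i\om-\widehat{\mathrm{Rc}}(\om)=\hn\dv\om$. This proves \eqref{heat}.

An exact form vanishes somewhere, so $|\om|\le c|\hn\om|_\infty$. Together with the bound for $E_1$ this gives the first part of \eqref{slice}.

By \eqref{Loc3}, the tensor $\hn\om=D\om-\ell_0^{-1}a_0\om\otimes\del_s\om$ is bounded by $c\Om^*$ in $C^{1/2}(Q_{1/4})$, for every $P$ on the level $\tau$. Take two points of this level whose distance in $\cS_0$ is $d\le\ell/8$, and let $P$ be the later one. As $|\hn T|\le c\e^*/a$, their rescaled times differ by at most $c\e^*d/\ell$. So the other point lies in $Q_{1/4}$, at parabolic distance at most $c(d/\ell)^{1/2}$ from $P$. Thus the two values of $\hn\om$ differ by at most $c(d/\ell)^{1/4}\Om^*$. For $d\ge\ell/8$ the bound $|\hn\om|\le c\Om^*$ suffices.
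\end{proof}

\begin{prop}\label{Key}
There is $\tau_1<\tau_\infty$ such that
\[
\Om^*(\tau)\le c\,\Om^*(\tau_1)\,e^{-\la_1\tau}\qquad\text{for }\tau_1\le\tau<\tau_\infty .
\]
\end{prop}

\begin{proof}
\emph{Step 1: An integral inequality.} Let $0<\theta<1$ and $\tau\ge\tau_1$. Put $s_0=\theta\ell(\tau)^2$ and $V(s)=U_{\tau+s_0-s}$ for $\tau_1\le s\le\tau$. By \eqref{Uapprox} and \eqref{slice},
\[
\Om(\tau)\le c|V(\tau)\om(\tau)|_\infty+c\big(\theta^{1/8}+\e^*(\tau)\big)\Om^*(\tau).
\]
By \eqref{heat},
\[
\frac d{ds}\big(V(\om-E_0)\big)=V(\dv E_1+E_2)-(\del_sV)E_0 .
\]
We integrate this over $[\tau_1,\tau]$ and use \eqref{U}. By \eqref{ell} we have $\ell(s)^2\le c_\theta(\tau+s_0-s)$, so the terms containing $E_0$ and $E_1$ obey the same bound as the one containing $E_2$. The result is
\begin{equation}\label{Duhamel}
\begin{split}
\Om(\tau)\le{}&\big(c\theta^{1/8}+c_\theta\e^*(\tau)\big)\Om^*(\tau)+\frac{c_\theta}{\ell(\tau_1)}e^{-\la_1(\tau-\tau_1)}\Om^*(\tau_1)\\
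&+c_\theta\int_{\tau_1}^\tau\frac{\e^*(s)}{\ell(s)}\big(1+(\tau-s)^{-1/2}\big)e^{-\la_1(\tau-s)}\Om^*(s)\,ds .
\end{split}
\end{equation}

\emph{Step 2: Iteration.} For $0<\mu\le\la_1$ let
\[
J_\mu(\tau_1)=\sup_{\tau\ge\tau_1}\int_{\tau_1}^\tau\frac{\e^*(s)}{\ell(s)}\big(1+(\tau-s)^{-1/2}\big)e^{-(\la_1-\mu)(\tau-s)}\,ds .
\]
We claim that the proposition holds with $\mu$ in place of $\la_1$, provided $J_\mu(\tau_1)\to0$ as $\tau_1\to\tau_\infty$. For $j\ge0$ put
\[
m_j=\sup\{e^{\mu\tau}\Om(\tau):-1\le\rho(\tau)-\rho(\tau_1)\le j\}.
\]
Since $d\tau/d\rho\le c$, \eqref{Duhamel} implies
\[
m_j\le\Theta\,m_{j+1}+c(\theta,\tau_1)\,\Om^*(\tau_1),\qquad \Theta=c\theta^{1/8}+c_\theta\Big(\sup_{\tau\ge\tau_1}\e^*+J_\mu(\tau_1)\Big).
\]
By \eqref{Loc1} and \eqref{Loc2} we have the rough bound $\Om\le c/(a\ell)$. Hence $m_j\le c(\tau_1)e^{c_1j}$, where $c_1>0$ is independent of $\theta$ and $\tau_1$. Choose first $\theta$ and then $\tau_1$ such that $\Theta\le e^{-c_1}/2$. Then $\Theta^km_{j+k}\to0$ as $k\to\infty$, and iteration gives $m_j\le2c(\theta,\tau_1)\Om^*(\tau_1)$ for all $j$. This proves the claim.

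\emph{Step 3: Smallness of $J_{\la_1}$.} If $p<1$, then $\e^*\le ce^{-\gamma\rho}$ by Lemma~\ref{GradDecay}. By \eqref{ell}, $\tau-s\ge c^{-1}\ell(s)^2\min(1,\rho(\tau)-\rho(s))$. Substituting $\rho$ for $s$, we get
\[
J_{\la_1}(\tau_1)\le c\sup_{\tau\ge\tau_1}\int_{\rho(\tau_1)}^{\rho(\tau)}e^{-\gamma\rho}\big(1+(\rho(\tau)-\rho)^{-1/2}\big)\,d\rho\le ce^{-\gamma\rho(\tau_1)}\to0 .
\]
If $p=1$, then $\e^*/\ell$ is bounded by Lemma~\ref{Bernstein}, which suffices when $\tau_\infty<\infty$. When $\tau_\infty=\infty$, the same lemma gives $\e^*/\ell\to0$, and so $J_{\la_1/2}\to0$. By Step~2, $\e^*/\ell\le c\Om^*\le ce^{-\la_1\tau/2}$. This in turn gives $J_{\la_1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}~(ii)]
By compactness it suffices to consider large radii. Proposition~\ref{Key} and \eqref{Loc2} give $|D\p|\le\e^*\le ca\Om^*\le c\delta$. Since $D\p=\dot\p\,\om$, the tensor $Y$ from \eqref{Y} equals
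\begin{equation}\label{Y2}
Y=(v-1)\tilde g+\frac{\dot\p}{\vt'}D\om+\frac1{\vt'}D\log\dot\p\otimes D\p .
\end{equation}
The middle term is $O(\delta/\vt')$. The first term is $O(\delta^2)$, and so is the last one by \eqref{Loc1}. Now \eqref{Rate} follows from \eqref{Y}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{Main}~(iii)]
\emph{Step 1: The first mode survives.} Let $\chi\ne0$ satisfy $\Delta\chi=-\la_1\chi$, and consider the initial data $\p(0,\cdot)=z_0+\vs\chi$ for small $\vs>0$. By Remark~\ref{Uniform}, $\tau_1$ and $c$ in Proposition~\ref{Key} can be chosen independently of $\vs$.

On compact time intervals the solution depends smoothly on $\vs$. At $\vs=0$ we have $\om=0$, and the linearisation of $\cL\om=-\cR(\om)$ is $\del_\tau\om=\hn^i\hn_i\om-\widehat{\mathrm{Rc}}(\om)$. Hence, on compact ranges of radii,
\[
\om=c_0\vs e^{-\la_1\tau}\hn\chi+O(\vs^2),\qquad \Om=O(\vs),
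\]
with $c_0>0$. Proposition~\ref{Key} now gives $\Om^*\le c\vs e^{-\la_1\tau}$ and $\e^*\le c\vs ae^{-\la_1\tau}$ for all $\tau\ge\tau_1$. Testing \eqref{heat} with $\hn\chi$ we obtain
\[
\Big|\frac d{d\tau}\Big(e^{\la_1\tau}\int_{\cS_0}\langle\om-E_0,\hn\chi\rangle\Big)\Big|\le c\vs^2\frac a\ell e^{-\la_1\tau},\qquad e^{\la_1\tau}|E_0|\le c\vs^2 .
\]
The function $\frac a\ell e^{-\la_1\tau}$ is integrable over $[\tau_1,\tau_\infty)$. Indeed, $a/\ell$ is constant for $p=1$, and $\frac a\ell\,d\tau\le ce^{-(1-p)\rho}d\rho$ for $p<1$. Therefore
\[
e^{\la_1\tau}\int_{\cS_0}\langle\om,\hn\chi\rangle=c_0\vs\int_{\cS_0}|\hn\chi|^2+O(\vs^2)
\]
uniformly in $\tau\ge\tau_1$. Fix any sufficiently small $\vs$, on which constants may now depend. Then $\max|\om(\tau,\cdot)|\ge e^{-\la_1\tau}/c$. This is the lower bound for $\|\nabla u\|$.

\emph{Step 2: The curvature.} By \eqref{Y} we must find, on each level of large radius, a point with $|Y|\ge(\ell\delta+\delta^2)/c$. At a maximum of $|\om(\tau,\cdot)|$, evaluate \eqref{Y2} on a unit vector orthogonal to $D\p$. This gives $|Y|\ge\delta^2/c-c\ell\delta$, which suffices on levels where $\delta\ge c_2\ell$ with $c_2$ large.

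Now suppose $\delta\le c_2\ell$ and let $\theta>0$ be small. Follow a minimising geodesic from a zero of $\om(\tau,\cdot)$ towards a maximum of $|\om(\tau,\cdot)|$, until $|\om|$ first equals $\theta e^{-\la_1\tau}$. On the way there is a point $P$ with
\[
|\om|\le\theta e^{-\la_1\tau},\qquad |\hn\om|\ge\theta e^{-\la_1\tau}/c .
\]
Also $|D\om-\hn\om|\le c\delta e^{-\la_1\tau}$. By \eqref{bounds}, $|D\om|+|\del_t\om|/a\le ce^{-\la_1\tau}$ on $Q(P)$, and hence $\e(P)\le c(\theta+\ell)\delta$. Now \eqref{Y2} and \eqref{Loc1} give, at $P$,
\[
|Y|\ge\frac{\theta\ell\delta}c-c\ell\delta^2-c\theta^2\delta^2\ge\ell\delta\Big(\frac\theta c-c\delta-cc_2\theta^2\Big).
\]
Fixing $\theta$ small and using $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Counter}]
Let $0<d_k\le1/2$ with $d_k\to0$. Choose a smooth function $q=q(\rho)\ge0$, supported in the intervals $[k,k+d_k]$, $k\ge1$, which on the $k$-th interval has integral $1$ and is at most $2/d_k$. Define $\vt$ by
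\[
\vt(R_0)=1,\qquad \vt'=\exp\int_0^{\log\vt}q .
\]
Then $\vt''\vt/\vt'^2=q$ and $e^{-2}\le\vt'/\vt\le1$. Thus $a$ and $\delta$ are comparable to $\vt^{-1}$, and the second rate in \eqref{Rate} is comparable to $\vt^{-2}$. Theorem~\ref{Main}~(i) and Lemma~\ref{Integral} apply.

\emph{Step 1: A flow whose oscillation persists.} Let $\chi$ be smooth with mean value $0$ and minimum $-1$. Take $\psi(0,\cdot)=\Psi(r_1)+\vs\chi$, where $r_1$ is large and $0<\vs\le1$ is so small that this graph is admissible. Since $a_z\le0$, we have $D^2\p\le aD^2\psi$. At a spatial maximum of $\psi-\vs\chi$ this gives
\[
|D\p|\le c\vs a,\qquad B\ge(1-c\vs a/\vt')\id,\qquad \dot\psi\le c\vs\vt^{-2}\le c\vs\,\vt(r_1)^{-2}e^{-t/c},
\]
with $c$ independent of $r_1$ and $\vs$. For large $r_1$ it follows that $\min\psi\le\Psi(r_1)-\vs/2$ at all times. The mean value of $\psi$ is at least $\Psi(r_1)$, so $\osc\psi\ge\vs/2$ at all times. We fix this flow.

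The arrival time $T$ has oscillation at least $\vs/2$ on every level of large radius. Indeed, if $t'\le T\le t''$ on the level $z$, then $\max\psi(t',\cdot)\le\Psi(z)-t'$ and $\min\psi(t'',\cdot)\ge\Psi(z)-t''$. By Lemma~\ref{Barrier}, $\osc\psi(t'',\cdot)\le t''-t'$.

\emph{Step 2: Crossing a step.} Define $z_k$ by $\rho(z_k)=k$, let $I_k=\{t:|t-\Psi(z_k)|\le\sup|\psi|+1\}$ and put
\[
b_k=\sup_{I_k\times\cS_0}\Big\|\cW-\frac{\vt'}\vt\id\Big\| .
\]
On $I_k\times\cS_0$ the function $\vt$ is comparable to $e^k$. We claim that
\begin{equation}\label{bk}
\liminf_{k\to\infty}\,b_k\max(1,d_ke^{2k})>0 .
\end{equation}
Suppose that this quantity tends to zero along a subsequence. Since also $v\to1$, we have $\dot\p/a\to1$ uniformly on $I_k\times\cS_0$. There, by \eqref{Y},
\[
D^2\p=-\vt'(v-1)\tilde g+O(e^kb_k)\le ce^kb_k\,\s .
\]
As $\osc\p\le ce^{-k}$, Taylor's formula along geodesics gives $|D\p|^2\le cb_k$. Consequently $|D^2\p|\le ce^kb_k$.

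By Step~1 and $D\p=-\dot\p\,\hn T$, there is a point $(t_k,y_k)$ with $\p=z_k$ and $g_k:=|D\p|\ge e^{-k}/c$. Let $\gamma_k$ be the unit speed geodesic through $y_k$ in the direction of $D\p$. With $h_k=d_ke^{-k}$ define
\[
\phi_k(s,\xi)=\frac1{h_k}\Big(\p\Big(t_k+\frac{h_ks}{a(z_k)},\gamma_k\Big(\frac{h_k\xi}{g_k}\Big)\Big)-z_k\Big),\qquad 0\le s\le1,\quad\xi\in\R .
\]
For large $k$ the times occurring here lie in $I_k$. We have
\[
|\del_\xi^2\phi_k|\le cb_kd_ke^{2k}\to0,\qquad \phi_k(0,\xi)\to\xi,
\]
and
\[
0<\del_s\phi_k=(1+o(1))\frac{a(z_k+h_k\phi_k)}{a(z_k)}\le c .
\]
Across the $k$-th step, which has length at most $ch_k$ in $z$, the function $\vt'$ is multiplied by $e$. So, for bounded values of $\phi_k$, the last quotient tends to $1$ where $\phi_k\le0$ and to $e^{-p}$ where $\phi_k\ge c$. Hence, for a large constant $c_3$,
\[
\phi_k(1,\xi)\to\xi+1\quad\text{for }\xi\le-c_3,\qquad \phi_k(1,\xi)\to\xi+e^{-p}\quad\text{for }\xi\ge c_3 .
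\]
These limits do not lie on one straight line, which contradicts $\del_\xi^2\phi_k\to0$. This proves \eqref{bk}.

\emph{Step 3: Conclusion.} The second estimate in \eqref{Rate} would give $b_k\le ce^{-2k}$, which is incompatible with \eqref{bk} whenever $d_k\to0$. Letting $d_k\to0$ so slowly that $q\le\La$ for large $r$ proves (i). For $d_k=e^{-2k}$, \eqref{bk} says that $\liminf b_k>0$, which proves (ii).
\end{proof}

\end{document}
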